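\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Inheritance of Li-Yorke chaos characterizes graphs among Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{f_n\}_{n\ge1}$ be surjective continuous selfmaps of a topological graph which converge pointwise, or in a still weaker sense, to a continuous map $f$. We prove that if $f$ has an infinite $\varepsilon$-scrambled set then the nonautonomous system $\{f_n\}_{n\ge 1}$ has a Cantor $\varepsilon$-scrambled set, with the same $\varepsilon$. Distributional chaos is inherited as well. On every nondegenerate Peano continuum which is not a graph, Li-Yorke chaos can be lost completely, even under uniform convergence.
\end{abstract}

\maketitle

\section{Introduction}

For a compact metric space $(X,\rho)$ let $\mathcal C(X)$ be the set of its continuous selfmaps. As in \cite{KS}, a sequence $f_{1,\infty}=\{f_n\}_{n\ge1}$ in $\mathcal C(X)$ defines a {\it nonautonomous system} $(X,f_{1,\infty})$, in which a point $x$ has the {\it trajectory} $x_0=x$, $x_n=f_n(x_{n-1})$. The system is {\it surjective} if all $f_n$ are onto. A single map $f$ is identified with the constant sequence. We write $h(f)$ for its topological entropy and $\omega_f(x)$ for the $\omega$-limit set of $x$. A {\it Peano continuum} is a locally connected metric continuum. A {\it graph} is a continuum which is a finite union of arcs meeting only at their endpoints; it may carry any compatible metric.

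Points $x,y$ are {\it proximal} if $\liminf_n\rho(x_n,y_n)=0$. If moreover $\limsup_n\rho(x_n,y_n)\ge\varepsilon>0$, they form an {\it $\varepsilon$-Li-Yorke pair}. A set is {\it $\varepsilon$-scrambled} if any two of its points form such a pair, and a system is {\it Li-Yorke chaotic} (LYC) if it has an uncountable $\varepsilon$-scrambled set for some $\varepsilon>0$. Let $\Phi_{xy}(t)$ and $\Phi^*_{xy}(t)$ be the lower and the upper density of the set $\{n;\ \rho(x_n,y_n)<t\}$. A set is {\it DC1 scrambled} if, for some $\varepsilon>0$, any two of its points satisfy $\Phi_{xy}(\varepsilon)=0$ and $\Phi^*_{xy}(t)=1$ for all $t>0$. A system with an uncountable set of this kind is {\it distributionally chaotic} (DC1). A graph map is DC1 exactly when its entropy is positive; see \cite{ScSm} for the interval and \cite{HM}, \cite[Theorem 3]{M} for graphs.
\medskip

Our starting point is the main theorem of \v Stef\'ankov\'a \cite{St}: a surjective system on $[0,1]$ which converges uniformly to a LYC map is LYC. The same paper treats DC1. Uniformly convergent systems had been studied earlier in \cite{KS} and \cite{C}. Later work deals, for instance, with their sequence entropy \cite{So}, and with the relation between entropy and distributional chaos of pointwise convergent systems, see \cite{BR}. To our knowledge, the theorem of \cite{St} has not been extended to other spaces or to nonuniform convergence. We determine all Peano continua on which it holds, and we show that on these spaces uniform convergence is not needed and the constant $\varepsilon$ is preserved.

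We say that $f_{1,\infty}$ {\it approaches} $f\in\mathcal C(X)$ if, for all open sets $U,W\subset X$,
\begin{equation}\label{app}
f(U)\cap W\ne\emptyset\quad\text{implies}\quad f_n(U)\cap W\neq\emptyset\ \text{ for all large } n.
\end{equation}
Since $U\cap f^{-1}(W)$ is open, this holds whenever $f_n(x)\to f(x)$ for all $x$ in a dense set.\\

{\bf Theorem A.} {\it Let $G$ be a graph, and let a surjective system $(G,f_{1,\infty})$ approach $f\in\mathcal C(G)$.

(i) If $f$ has an infinite $\varepsilon$-scrambled set then $f_{1,\infty}$ has a Cantor $\varepsilon$-scrambled set.

(ii) If $f$ has a Li-Yorke pair then $f_{1,\infty}$ is LYC.}\\

{\bf Theorem B.} {\it Let $G$ be a graph, and let a surjective system $(G,f_{1,\infty})$ approach $f\in\mathcal C(G)$. If $f$ is DC1, that is, if $h(f)>0$, then $f_{1,\infty}$ has a Cantor DC1 scrambled set.}\\

{\bf Theorem C.} {\it Let $X$ be a nondegenerate Peano continuum which is not a graph. Then there are a surjective system $(X,f_{1,\infty})$ converging uniformly to a surjective LYC map, and points $p,q\in X$ fixed by all $f_n$, such that the trajectory of every $x\ne q$ is eventually equal to $p$.}\\

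Theorems A and C give the following characterization.\\

{\bf Corollary.} {\it For a nondegenerate Peano continuum $X$ the following are equivalent:

(i) $X$ is a graph;

(ii) every surjective system on $X$ which approaches a LYC map is LYC;

(iii) every surjective system on $X$ which converges uniformly to a LYC map has a Li-Yorke pair.}\\

{\bf Remarks.} The constant in Theorem A(i) cannot be increased, as $f_n=f$ shows. Nor can the word ``infinite'' be replaced by a fixed finite number. Take a star with $n\ge2$ legs of length $1$, with the path metric, and let $f_1=f_2=\dots=f$ act on each leg as the tent map fixing the center. The $n$ copies of a point with dense orbit in a leg form a $2$-scrambled set, but for $\varepsilon>1$ no $\varepsilon$-scrambled set has more than $n$ points.

The idea of waiting in a self-covering set until the perturbation is small enough comes from \cite{St}, and our ladders (Definition 2.3) are a variant of the quasi horseshoes used there, which go back to \cite{S}. We use Blokh's description of $\omega$-limit sets in the form given by Ruette and Snoha \cite{RS}. No result of \cite{St} is used. In the preprint version of \cite{St}, Theorem B(ii) asserts DC1 also for certain limits of zero entropy; by \cite{ScSm} this fails for $f_n=f$, so that case has no counterpart in our Theorem B.

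\section{Proof of Theorem A}

Let $G$ be a graph and $f\in\mathcal C(G)$. Fix a finite set $V\subset G$ such that the components of $G\setminus V$, called {\it edges}, are open arcs whose closures are arcs, and order each edge linearly. An {\it interval} is a nondegenerate continuum contained in an edge. A {\it subgraph} is any nondegenerate subcontinuum; its boundary is finite. Interiors and boundaries are taken in $G$. We need three elementary facts.
\smallskip

(G1) {\it If $W_1<B<W_2<B'$ are subsets of one edge (or the reverse inequalities hold), then a connected set meeting $W_1$ and $W_2$ contains $B$ or $B'$.} Indeed, if it omits $z\in B$ and $z'\in B'$, then the open arc of the edge between $z$ and $z'$ disconnects it.
\smallskip

(G2) {\it For every $\eta>0$ there is an $N$ such that, in any family of pairwise disjoint continua in $G$, all but at most $N$ members miss $V$ and have diameter less than $\eta$.} Take for $N$ the size of a finite set containing $V$ which cuts $G$ into pieces of diameter less than $\eta$.
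\smallskip

(G3) {\it A sequence of distinct points tending to $a$ has a subsequence $\{w_i\}$ which is strictly monotone in one edge. If $U$ is a neighborhood of $a$ and a subgraph $K$ contains almost all $w_i$, then the interval $[w_i,w_{i'}]$ between $w_i$ and $w_{i'}$ lies in $U\cap\Int K$ for all large $i<i'$.} This holds because $\partial K$ is finite.
\medskip

Under (\ref{app}), the $f_n$-image of an interval may avoid a prescribed part of its $f$-image by running the other way around a circle. For this reason we work with two intervals at a time; a similar alternative for coverings by a single map appears in \cite[Section 3]{HKO}. A {\it twin} is a pair $\mathcal A=\{A,A'\}$ of disjoint intervals in the same edge. We put $|\mathcal A|=A\cup A'$, and say that $\mathcal A$ lies in a set if $|\mathcal A|$ does. For twins $\mathcal A,\mathcal B$ and $j\ge1$ we write
\[
\mathcal A\xrightarrow{j}\mathcal B\quad\text{if for every } A\in\mathcal A \text{ there is a } B\in\mathcal B \text{ with } B\subset\Int f^j(A).
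\]
This relation depends on $f$ only. Put $F_m^j=f_{m+j}\circ\dots\circ f_{m+1}$, with $F_m^0$ the identity, so that $x_{m+j}=F_m^j(x_m)$.\\

{\bf Lemma 2.1.} {\it Let $f_{1,\infty}$ approach $f$. Let $A$ be an interval, $j\ge0$, and $\{B,B'\}$ a twin with $B\subset\Int f^j(A)$. Then, for every large $m$, the set $F_m^j(A)$ contains $B$ or $B'$.}\\

{\bf Proof.} We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$ and let $W\subset f^j(A)$ be a nonempty open set. The set $f^{j-1}(A)\cap f^{-1}(W)$ is nonempty and relatively open in the subgraph $f^{j-1}(A)$, so its interior contains a twin $\{C,C'\}$. For large $m$, the set $F_m^{j-1}(A)$ contains $C$ or $C'$ by the induction hypothesis, and both $f_{m+j}(C)$ and $f_{m+j}(C')$ meet $W$ by (\ref{app}). Hence $F^j_m(A)$ meets $W$ for all large $m$.

Say $B<B'$. There are nonempty open sets $W_1,W_2\subset f^j(A)$ with $W_1<B<W_2<B'$. For large $m$ the connected set $F_m^j(A)$ meets both, and (G1) applies.
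$\hfill\Box$\\

A {\it path} is a finite or infinite chain $\mathcal A_0\xrightarrow{j_1}\mathcal A_1\xrightarrow{j_2}\cdots$, and its {\it length} is $j_1+j_2+\cdots$. A {\it loop} is a finite nonempty path ending where it starts. A point $x$ {\it follows} the path {\it from time} $m$ if its $f_{1,\infty}$-trajectory satisfies $x_{m+j_1+\dots+j_i}\in|\mathcal A_i|$ for all $i\ge0$.

There is a Cantor set $\Sigma_0\subset\{0,1\}^{\mathbb N}$ any two elements of which differ at infinitely many odd places. For example, take all sequences $\{\beta_{\nu(k)}\}_{k\ge1}$ with $\beta\in\{0,1\}^{\mathbb N}$, where $\nu:\mathbb N\to\mathbb N$ takes each value at infinitely many odd $k$.\\

{\bf Lemma 2.2.} {\it Let a surjective system $f_{1,\infty}$ approach $f$. For $k\ge1$, let $\lambda_k^0,\lambda_k^1$ be loops of equal length at a twin $\mathcal R_k$, and let $\gamma_k^0,\gamma_k^1$ be paths of equal length, possibly empty, from $\mathcal R_k$ to $\mathcal R_{k+1}$. Then there are integers $m,M_1,M_2,\dots$ with the following property. If $c_k\ge M_k$ for all $k$ then, for every $\alpha\in\{0,1\}^{\mathbb N}$, some point $x^\alpha$ follows from time $m$ the path
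\begin{equation}\label{path}
\underbrace{\lambda_1^{\alpha_1},\dots,\lambda_1^{\alpha_1}}_{c_1\text{ times}},\gamma_1^{\alpha_1},\
\underbrace{\lambda_2^{\alpha_2},\dots,\lambda_2^{\alpha_2}}_{c_2\text{ times}},\gamma_2^{\alpha_2},\ \dots,
\end{equation}
and the map $\alpha\mapsto x^\alpha$ is continuous on some Cantor set $\Sigma\subset\Sigma_0$.}\\

{\bf Proof.} Call the part of (\ref{path}) with lower index $k$ the $k$th {\it stage}. The time at which it begins does not depend on $\alpha$. By Lemma 2.1 there is an $N_k$ such that, for every arrow $\mathcal A\xrightarrow{j}\mathcal B$ in $\lambda_k^0,\lambda_k^1,\gamma_k^0,\gamma_k^1$, every $A\in\mathcal A$ and every $t\ge N_k$, the set $F_t^j(A)$ contains a member of $\mathcal B$. Put $m=N_1$ and $M_k=N_{k+1}$. Then the $k$th stage begins at a time $\ge N_k$.

Let $\mathcal A_0,\mathcal A_1,\dots$ be the twins of (\ref{path}), and $m=t_0<t_1<\cdots$ the corresponding times. We can choose inductively $C_i\in\mathcal A_i$ with $F_{t_i}^{t_{i+1}-t_i}(C_i)\supset C_{i+1}$. By compactness, some $z\in C_0$ satisfies $F_m^{t_i-m}(z)\in C_i$ for all $i$, and by surjectivity $z\in F_0^m(G)$. So the set $\Lambda_\alpha$ of points following (\ref{path}) from time $m$ is nonempty.

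The conditions imposed in the $k$th stage are closed and depend only on $\alpha_k$. Hence $\{(\alpha,x);\ x\in\Lambda_\alpha\}$ is closed. Let $\chi:[0,1]\to G$ be a continuous surjection, and put $s(\alpha)=\min\chi^{-1}(\Lambda_\alpha)$ and $x^\alpha=\chi(s(\alpha))$. The function $s$ is lower semicontinuous. Therefore the continuity points of $s|_{\Sigma_0}$ form a dense $G_\delta$ subset of $\Sigma_0$, and this subset contains a Cantor set $\Sigma$.
$\hfill\Box$\\

{\bf Definition 2.3.} The map $f$ has a {\it ladder over} $(a,b)\in G\times G$ if there are twins $\mathcal R_k,\mathcal A_k,\mathcal B_k$ and positive integers $l_k,i_k,j_k$, for $k\ge1$, such that
\smallskip

(i) $\mathcal R_k\xrightarrow{l_k}\mathcal R_k$;

(ii) $\mathcal R_k\xrightarrow{i_k}\mathcal A_k\xrightarrow{j_k}\mathcal R_{k+1}$ and $\mathcal R_k\xrightarrow{i_k}\mathcal B_k\xrightarrow{j_k}\mathcal R_{k+1}$;

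(iii) $\diam|\mathcal R_k|\to0$, $|\mathcal A_k|\to\{a\}$ and $|\mathcal B_k|\to\{b\}$ in the Hausdorff metric.\\

{\bf Lemma 2.4.} {\it If $f$ has a ladder over $(a,b)$ and $a\ne b$, then every surjective system approaching $f$ has a Cantor $\rho(a,b)$-scrambled set.}\\

{\bf Proof.} Apply Lemma 2.2, with both $\lambda_k^0$ and $\lambda_k^1$ equal to the loop (i), and with the two paths (ii) as $\gamma_k^0,\gamma_k^1$. Let $\alpha\ne\beta$ be in $\Sigma$. At the beginning of the $k$th stage the trajectories of $x^\alpha$ and $x^\beta$ are both in $|\mathcal R_k|$, so these points are proximal. Whenever $\alpha_k\ne\beta_k$, there is a time in the $k$th stage at which one trajectory is in $|\mathcal A_k|$ and the other in $|\mathcal B_k|$. Thus $x^\alpha,x^\beta$ form a $\rho(a,b)$-Li-Yorke pair. In particular $\alpha\mapsto x^\alpha$ is injective on $\Sigma$, and its image is a Cantor set.
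$\hfill\Box$\\

It remains to find ladders, which is a question about $f$ alone. A {\it cycle of graphs} of period $k$ is a union $Z$ of pairwise disjoint subgraphs $K,f(K),\dots,f^{k-1}(K)$ with $f^k(K)=K$. Let $E(Z)$ be the set of $z\in Z$ such that $\bigcup_{n\ge0}f^n(U)$ is dense in $Z$ for every neighborhood $U$ of $z$ in $Z$.\\

{\bf Theorem 2.5.} (Blokh \cite{Bl}; see \cite[Section 2]{RS}.) {\it If $\omega_f(x)$ is infinite then one of the following holds.

(a) There are cycles of graphs $Z_1\supset Z_2\supset\cdots$ containing $\omega_f(x)$, with periods $k_1<k_2<\cdots$, where $k_n$ divides $k_{n+1}$.

(b) There is a cycle of graphs $Z$ with $\omega_f(x)\subset E(Z)$. The set $E(Z)$ is perfect. There are a finite union of graphs $Y$, a transitive map $g\in\mathcal C(Y)$ and a continuous surjection $\varphi:Z\to Y$ such that $\varphi\circ f=g\circ\varphi$ on $Z$, and every fiber of $\varphi$ is connected and contains only finitely many points of $E(Z)$.}\\

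We also use the following property of a transitive map $g$ of a finite union of graphs $Y$ (see \cite{ADR} and \cite[Section 2.3]{HKO}, applied to the first return map on a component):
\smallskip

(T) {\it $Y$ is a union of subgraphs $Y_i$, $i\in\mathbb Z/r\mathbb Z$, with $g(Y_i)=Y_{i+1}$, such that each $g^r|_{Y_i}$ is either topologically mixing or conjugate to an irrational rotation of the circle.}
\smallskip

A cycle of graphs has finite boundary. So if it contains infinitely many points of $\omega_f(x)$, then the $f$-trajectory of $x$ enters it and stays there. In the next two lemmas we write $u_t=f^t(x)$ and $v_t=f^t(y)$.\\

{\bf Lemma 2.6.} {\it Let $x,y$ be proximal for $f$, and let $\omega_f(x)$ be of type (a). Then $f$ has a ladder over every limit point $(a,b)$ of the sequence $(u_t,v_t)$.}\\

{\bf Proof.} Call the components of $Z_n$ {\it cells} of level $n$. The set $\omega=\omega_f(x)$ meets every cell and contains no periodic point. By (G2), every cell contains cells which are arbitrarily small intervals. By proximality $\omega_f(y)$ contains a point of $\omega$, and hence its infinite orbit. So both trajectories consist of distinct points and enter every $Z_n$. By proximality again, they then lie in the same cell at each time. Therefore we can denote the cells of level $n$ by $K(t,n)$, depending only on $t$ modulo $k_n$, so that
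\[
u_t,v_t\in K(t,n)\ \text{ for large } t,\qquad f(K(t,n))=K(t+1,n),\qquad K(t,n+1)\subset K(t,n).
\]
Choose $t_i\to\infty$ such that $u_{t_i}\to a$ and $v_{t_i}\to b$, both sequences being monotone as in (G3). Let $J_n$ be the cell of level $n$ containing $a$. Then $K(t_i,n)=J_n$ for large $i$. At most one integer $t$ satisfies $K(t,n)=J_n$ for all $n$, and we may assume that it is not among the $t_i$.
\smallskip

{\it Step 1. Given $n_0$ and neighborhoods $U$ of $a$ and $W$ of $b$, there are twins $\mathcal A$ in $U\cap\Int J_{n_0}$ and $\mathcal B$ in $W\cap\Int J_{n_0}$, and a $j\ge1$, such that the $f^j$-images of their four members contain a common cell.}

Increasing $n_0$, we may assume that $K=f^{j_0}(J_{n_0})$ is an interval for some $j_0$. Take $s=t_i$ with $i$ large. Then choose successively $n>n_0$ with $K(s,n)\ne J_n$, a number $t=t_{i'}>s$ with $K(t,n)=J_n$, and $n'>n$ with $K(t,n')\ne J_{n'}$. By (G3),
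\[
A=[u_s,u_t]\subset U\cap\Int J_{n_0},\qquad B=[v_s,v_t]\subset W\cap \Int J_{n_0}.
\]
The cells $P=K(s+j_0,n)$ and $P'=K(t+j_0,n)$ are disjoint subintervals of $K$. For large $j\equiv j_0\pmod{k_n}$, each of $f^j(A)$ and $f^j(B)$ is a connected subset of $K$ meeting both $P$ and $K(t+j,n')$. As $j$ varies in this way, $K(t+j,n')$ runs through all cells of level $n'$ in $P'$. Choose $j$ for which it is the farthest from $P$ in the order of $K$. Then $f^j(J_{n'})$, being another cell of level $n'$ in $P'$, lies between $P$ and $K(t+j,n')$. Hence
\[
f^j(A)\cap f^j(B)\supset f^j(J_{n'}),
\]
and this inclusion persists when $j$ or $n'$ is increased. Repeating the construction with $s>t$ gives intervals $A',B'$ with the same properties, disjoint from $A,B$, respectively. Put $\mathcal A=\{A,A'\}$ and $\mathcal B=\{B,B'\}$.
\smallskip

{\it Step 2. If a cell $K$ is an interval, then there are a twin $\mathcal R$ in $\Int K$ and an $l\ge1$ such that $\mathcal R\xrightarrow{l}\mathcal R$ and the $f^l$-images of both members of $\mathcal R$ contain a common cell.}

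Let $K$ have level $n$, and let $K_0<K_1$ be cells of level $n+1$ in $K$. The map $g=f^{k_{n+1}}$ preserves $K$, $K_0$ and $K_1$. Put $w_0=\max(\omega\cap K_0)$, $w_1=\min(\omega\cap K_1)$ and $R=[w_0,w_1]$. Since $\omega$ is invariant and has no periodic point, $g(w_0)<w_0<w_1<g(w_1)$. Thus $R\subset\Int g(R)\subset\Int K$, and the intervals $g^i(R)$ increase with $i$. The cell $K_0$ contains at least four cells of level $n+3$, which $g$ permutes cyclically. The point $w_0$ lies in the last of them, and some $g^i(w_0)$ lies in the first. So the second one, $L$, is disjoint from $R$ and contained in $g^i(R)$ for all large $i$.

The same argument applied to $L$ gives an iterate $g'$ of $g$, an interval $R'\subset L$ with $R'\subset\Int g'(R')$, and a cell $L'\subset L$ contained in $(g')^i(R')$ for all large $i$. Put $\mathcal R=\{R,R'\}$ and let $f^l$ be a high iterate of $g'$. The common cell is $L'$.
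\smallskip

We now build the ladder. Take $\mathcal R_1$ and $l_1$ from Step 2, applied to any cell which is an interval. Suppose that $\mathcal R_k$ and $l_k$ have been obtained from Step 2. Iterating the common cell, we find $i_k$ and $n_0$ such that $f^{i_k}(R)\supset J_{n_0}$ for both $R\in\mathcal R_k$. Step 1 gives twins $\mathcal A_k,\mathcal B_k$ in $\Int J_{n_0}$, within $1/k$ of $a$ and $b$ respectively, and a number $j_k$ such that the $f^{j_k}$-images of their members contain a common cell. Inside it choose a cell which is an interval of diameter less than $1/k$, and apply Step 2 to this cell to get $\mathcal R_{k+1}$ and $l_{k+1}$.
$\hfill\Box$\\

{\bf Lemma 2.7.} {\it Let $S$ be an infinite $\varepsilon$-scrambled set of $f$ such that $\omega_f(x)$ is infinite and of type (b) for every $x\in S$. Then $f$ has a ladder over some $(a,b)$ with $\rho(a,b)\ge\varepsilon$.}\\

{\bf Proof.} For each $x\in S$ choose a cycle $Z$ as in (b), and let $\mathcal Z$ be the set of these cycles. We first show that $\mathcal Z$ is finite. By proximality, the sets $E(Z)$, $Z\in\mathcal Z$, intersect pairwise. By the definition of $E(Z)$ and the invariance of $Z'$,
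\begin{equation}\label{incl}
E(Z)\cap\Int Z'\ne\emptyset\quad\text{implies}\quad Z\subset Z'.
\end{equation}
Any point $z\in G$ belongs to $E(Z)$ for only finitely many $Z\in\mathcal Z$. Indeed, a neighborhood of $z$ is a finite star centered at $z$. If $z\in E(Z)$, then the perfect set $E(Z)$ accumulates at $z$ along one of the legs, and $Z$ contains an initial part of that leg. By (\ref{incl}), two cycles for which this happens along the same leg coincide.

Let $Z'\in\mathcal Z$. Since $\partial Z'$ is finite, all but finitely many $Z\in\mathcal Z$ satisfy $E(Z)\cap\partial Z'=\emptyset$. For such $Z$ the set $E(Z)$ meets $E(Z')$, hence $\Int Z'$. So $Z\subset Z'$ and $E(Z)\subset\Int Z'$. If $\mathcal Z$ were infinite, we could therefore find $Z$ and $Z'\ne Z''$ in $\mathcal Z$ with $E(Z)\subset\Int Z'\cap\Int Z''$. Both $E(Z')$ and $E(Z'')$ meet $E(Z)$, so (\ref{incl}) gives $Z'=Z''$, a contradiction.
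\smallskip

Thus infinitely many points of $S$ share the same cycle $Z$. Let $\varphi,g,Y_i,r$ be as in (b) and (T). For each of these points $x$ there is a residue $c$ with $\varphi(f^t(x))\in Y_{t+c}$ for all large $t$. Choose distinct $x,y$ with the same $c$. The points $\varphi(u_t)$, for large $t$, are pairwise distinct, since otherwise $\omega_f(x)$ would lie in the intersection of $E(Z)$ with finitely many fibers, which is finite. The same holds for $\varphi(v_t)$.

Choose $t_i\to\infty$ in one residue class modulo $r$ such that $u_{t_i}\to a$ and $v_{t_i}\to b$ monotonically as in (G3), with $\rho(a,b)\ge\varepsilon$. After relabeling, all $\varphi(u_{t_i})$ and $\varphi(v_{t_i})$ lie in $Y_0$. Suppose that $g^r|_{Y_0}$ is conjugate to a rotation. Proximality passes to factors and to iterates, so $\varphi(u_t)=\varphi(v_t)$ for large $t$. The corresponding fibers are pairwise disjoint continua, and (G2) gives $\rho(u_t,v_t)\to0$, a contradiction (cf.\ \cite[Section 3]{RS}). Hence $g^r|_{Y_0}$ is mixing.
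\smallskip

Since the fibers are connected, $\varphi^{-1}(Y_0)$ is a subgraph. Call an interval {\it essential} if it lies in $\varphi^{-1}(Y_0)$ and $\varphi$ is not constant on it. By (G3), every neighborhood of $a$ or of $b$ contains an essential interval. If $A$ and $B$ are essential then
\begin{equation}\label{mix}
f^{ri}(A)\cap B\ne\emptyset\quad\text{for all large } i.
\end{equation}
To see this, take a nonempty open subset $W$ of $Y_0$ contained in $\varphi(B)\setminus\varphi(\partial B)$. The fibers over $W$ are connected, meet $B$ and miss $\partial B$, so they lie in $B$. As $\varphi(A)$ has nonempty interior in $Y_0$, the set $\varphi(f^{ri}(A))=g^{ri}(\varphi(A))$ meets $W$ for all large $i$. This proves (\ref{mix}).

Every essential interval contains essential intervals $W_1<B<W_2<B'$; call a twin $\{B,B'\}$ obtained in this way {\it essential}. By (\ref{mix}), and by (G1) applied to slight enlargements of $B$ and $B'$, any two essential twins satisfy $\mathcal A\xrightarrow{ri}\mathcal B$ for all large $i$. So essential twins $\mathcal R_k=\mathcal A_k$ within $1/k$ of $a$, and $\mathcal B_k$ within $1/k$ of $b$, form a ladder.
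$\hfill\Box$\\

{\bf Proof of Theorem A.} Let $S$ be an infinite $\varepsilon$-scrambled set of $f$. Two proximal points with finite $\omega$-limit sets are asymptotic. So, after removing at most one point, all points of $S$ have infinite $\omega$-limit sets. If one of these sets is of type (a), apply Lemma 2.6 to its point and any other point of $S$. Otherwise apply Lemma 2.7. In both cases $f$ has a ladder over some $(a,b)$ with $\rho(a,b)\ge\varepsilon$, and (i) follows from Lemma 2.4. By the main theorem of \cite{RS}, a graph map with a Li-Yorke pair has a Cantor $\delta$-scrambled set for some $\delta>0$. Hence (i) implies (ii).
$\hfill\Box$

\section{Proofs of Theorems B and C}

For distributional chaos the trajectories have to be controlled at almost all times, so we use loops in which almost all arrows have length one. We need the following observation.
\smallskip

(P) {\it If $Q$ and $f(Q)$ are intervals and $\mathcal B$ is a twin in $\Int f(Q)$, then there is a twin $\mathcal A$ in $\Int Q$ with $\mathcal A\xrightarrow{1}\mathcal B$.}
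\smallskip

\noindent Indeed, enlarge the members of $\mathcal B$ slightly on both sides, take subintervals of $Q$ mapped onto the enlarged intervals, and shrink these subintervals slightly.\\

{\bf Proof of Theorem B.} Since $h(f)>0$, by \cite[Theorem B]{LM} there is an arc containing two nonoverlapping subarcs which some iterate of $f$ maps onto it. Higher iterates give arbitrarily many disjoint subarcs with this property, and two of them are not separated in the arc by $V$ and miss $V$. Shrinking these two, we get an interval $K$, disjoint intervals $K_0,K_1\subset K$ and $g=f^l$ with $g(K_0)=g(K_1)=K$.

As usual, choose for all finite binary words $w$ intervals $K_w$ with $K_{wi}\subset K_w$ and $g(K_{iw})=K_w$, for $i=0,1$. Different words of equal length give disjoint intervals. Of the four intervals $K_{wij}$, at least two lie in $\Int K_w$. In particular, two of the $K_{ij}$ form a twin $\mathcal R$ in $\Int K$.

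For $\xi\in\{0,1\}^{\mathbb N}$ let $\xi|d$ be its initial word of length $d$, and $K_\xi=\bigcap_dK_{\xi|d}$. Then $g(K_\xi)=K_{\sigma\xi}$, where $\sigma$ is the shift. Since $\sigma$ is injective on periodic sequences, for every $t\ge0$ the continua $f^t(K_\xi)$, with $\xi$ periodic, are pairwise disjoint. Call a periodic $\xi$ {\it $\eta$-small} if all $f^t(K_\xi)$, $t\ge 0$, miss $V$ and have diameter less than $\eta$. By (G2), applied for $0\le t<l$, all but finitely many periodic sequences are $\eta$-small.
\smallskip

{\it Claim. Let $\xi$ be $1$-small and $\eta>0$. For every large $d$ and every $N\ge1$ there is a loop of length $l(N+d+4)$ of the form
\begin{equation}\label{loop}
\mathcal R\xrightarrow{2l}\mathcal A_0\xrightarrow{1}\mathcal A_1\xrightarrow{1}\cdots\xrightarrow{1}\mathcal A_{lN}\xrightarrow{l(d+2)}\mathcal R
\end{equation}
in which $\mathcal A_t$ lies in the $\eta$-neighborhood of $f^t(K_\xi)$, for $0\le t\le lN$.}

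There are only finitely many sequences $\sigma^n\xi$. So, for large $d$, each set $f^i(K_{(\sigma^n\xi)|d})$ with $0\le i<l$ and $n\ge0$ misses $V$ and lies in the $\eta$-neighborhood of $f^{ln+i}(K_\xi)$. Put $Q_t=f^t(K_{\xi|(N+d)})$. For $t=ln+i\le lN$ we have $Q_t\subset f^i(K_{(\sigma^n\xi)|d})$, and $Q_t$ is nondegenerate because an iterate maps it onto $K$. Thus $Q_t$ is an interval in the $\eta$-neighborhood of $f^t(K_\xi)$. Moreover $Q_{lN}=K_w$ for a word $w$ of length $d$. Let $\mathcal A_{lN}$ consist of two intervals $K_{wij}$ in $\Int K_w$, and use (P) to get twins $\mathcal A_t$ in $\Int Q_t$ for $t=lN-1,\dots,0$. The first and the last arrow of (\ref{loop}) hold because the images in question equal $K$. This proves the claim.
\smallskip

Fix distinct $1$-small sequences $\xi^0,\xi^1$. By periodicity there is an $\varepsilon>0$ such that the distance between $f^t(K_{\xi^0})$ and $f^t(K_{\xi^1})$ is at least $3\varepsilon$ for all $t$. For odd $k$, let $\lambda_k^0,\lambda_k^1$ be the loops (\ref{loop}) for $\xi^0,\xi^1$, with $\eta=\varepsilon$, a common $d$, and $N=k(d+4)$. For even $k$, let $\lambda^0_k=\lambda^1_k$ be the loop (\ref{loop}) for some $(1/k)$-small sequence, with $\eta=1/k$ and $N=k(d+4)$. In each loop with index $k$, the arrows $\mathcal A_t\xrightarrow{1}\mathcal A_{t+1}$ make up the fraction $k/(k+1)$ of the length.

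Apply Lemma 2.2 with $\mathcal R_k=\mathcal R$ and empty paths $\gamma_k^0,\gamma_k^1$. Choose $c_k$ so large that the $k$th stage takes at least the fraction $1-1/k$ of the time elapsed at its end, which we denote by $T_k$. Let $\alpha\ne\beta$ be in $\Sigma$, $x=x^\alpha$ and $y=x^\beta$. If $k$ is even, then $\rho(x_t,y_t)<3/k$ for at least $(1-2/k)T_k$ times $t<T_k$. If $k$ is odd and $\alpha_k\ne\beta_k$, then $\rho(x_t,y_t)\ge\varepsilon$ for at least $(1-2/k)T_k$ times $t<T_k$. Hence $\Phi^*_{xy}\equiv1$ and $\Phi_{xy}(\varepsilon)=0$. So $\{x^\alpha;\ \alpha\in\Sigma\}$ is a Cantor DC1 scrambled set.
$\hfill\Box$\\

We turn to Theorem C. We use the following classical facts, see \cite{N} and \cite{Bo}. A Peano continuum is a continuous image of $[0,1]$, and its connected open subsets are arcwise connected. Every nondegenerate continuum has at least two non-cut points. A dendrite, that is, a Peano continuum containing no simple closed curve, is an absolute retract.

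The first lemma is of a familiar kind: it finds a comb or an infinite star. We include its short proof.\\

{\bf Lemma 3.1.} {\it A nondegenerate Peano continuum $X$ which is not a graph contains a dendrite $D=B\cup\bigcup_{n\ge1}H_n$ with the following properties. The set $B$ is an arc or a point. Each $H_n$ is an arc meeting $B$ only in one of its endpoints, $b_n$. The sets $H_n\setminus B$ are pairwise disjoint, and $H_n\to\{p\}$ for some $p\in B$.}\\

{\bf Proof.} Suppose that some arc $B$ has infinite boundary. Then there are pairwise disjoint connected open sets $U_n$ which meet $\partial B$ and converge to a point $p\in B$. Let $H_n$ be an arc in $U_n$ leading from a point outside $B$ to its first point in $B$.

Now suppose that every arc has finite boundary, and let $p\in X$. Let $T$ be an $n$-od at $p$, that is, a union of $n\ge1$ arcs which have the common endpoint $p$ and are otherwise disjoint. If $T$ is not a neighborhood of $p$, take a connected open set $U$ with $U\cap\partial T=\{p\}$, and an arc in $U$ from a point outside $T$ to $p$. The first point of this arc in $T$ belongs to $\partial T$, so it is $p$. Hence $T$ extends to an $(n+1)$-od at $p$. If this can be repeated indefinitely for some $p$, we shorten the legs and obtain $D$ with $B=\{p\}$. Otherwise every $p$ has a neighborhood which is an $n$-od at $p$. Then all points have finite order and, by compactness, all but finitely many have order $2$. So $X$ is a graph by \cite[Theorem 9.10]{N}, contrary to the assumption.
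$\hfill\Box$\\

The next lemma will make our maps surjective without creating any chaos.\\

{\bf Lemma 3.2.} {\it Let $q$ be a non-cut point of a Peano continuum $X$, let $U$ be an open neighborhood of $q$, and $p\notin\overline U$. Then there is a surjective $\theta\in\mathcal C(X)$ such that $\theta(q)=q$, $\theta(X\setminus U)=\{p\}$, and every $x\ne q$ is eventually mapped to $p$.}\\

{\bf Proof.} If $C\subset X$ is open and connected, then any two points of $C$ can be joined by a curve $[0,1]\to C$ whose image contains a given compact subset of $C$. Indeed, cover that subset by finitely many small pieces of a curve filling $X$, and connect them by arcs in $C$.

We shall choose connected open neighborhoods $U_0=X$, $U_1\subset U$, $U_2,\dots$ of $q$ with $\overline{U_{n+1}}\subset U_n$ and $\diam U_n\to0$. Put $L_n=\overline{U_n}\setminus U_{n+1}$, and call the components of $U_n\setminus\{q\}$ {\it branches} of level $n$. The only branch of level $0$ is $X\setminus\{q\}$. Let $C$ be a branch of level $n\ge1$. It is open, and $q\in\overline C$ because $U_n$ is connected. Also $\overline C\not\subset U_n$, because $X\setminus\{q\}$ is connected. So $C$ meets the compact set $\partial U_{n+1}\subset U_n\setminus\{q\}$, and there are only finitely many branches of level $n$. Each of them, $C$, lies in a unique branch $C^-$ of level $n-1$, and every branch of level $n-1$ arises in this way. Fix a point $z_C$ in each branch $C$, with $z_{X\setminus\{q\}}=p$.

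Choose $U_1$ and $U_2$ arbitrarily. Suppose that $n\ge1$ and that $U_0,\dots,U_{n+1}$ have been chosen. For each branch $C$ of level $n$ take a curve $\gamma_C:[0,1]\to C^-$ from $z_{C^-}$ to $z_C$ whose image contains the compact set $C^-\cap L_n$; for $n=1$, let it also contain $L_0$. Then choose $U_{n+2}$ so small that its closure misses these finitely many curves.

Let $w_n:X\to[0,1]$ be continuous, equal to $0$ off $U_n$ and to $1$ on $\overline{U_{n+1}}$. Put $\theta(q)=q$, $\theta=p$ on $X\setminus U_3$, and
\[
\theta=\gamma_C\circ w_{n+2}\quad\text{on } C\cap L_{n+2},\ \text{ for every branch } C \text{ of level } n\ge1.
\]
These sets form a locally finite closed cover of $X\setminus\{q\}$. The definitions agree on the overlaps: they give $p$ on $\partial U_3$, and $z_C$ on $C\cap\partial U_{n+3}$. Since $\theta(L_{n+2})\subset U_{n-1}$, the map $\theta$ is continuous also at $q$.

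The function $w_{n+2}$ takes the values $0$ and $1$ on the connected set $C$. Hence it takes all values in $(0,1)$ on the compact set $C\cap L_{n+2}$, and so it maps this set onto $[0,1]$. Therefore $\theta(X)$ contains all the curves $\gamma_C$, and $\theta$ is onto. Finally, $\theta(L_{n+2})$ misses $U_{n+2}$, so $\theta(X\setminus U_{n+3})\subset X\setminus U_{n+2}$ for $n\ge1$. Thus every $x\ne q$ reaches $X\setminus U_3$, and then $p$.
$\hfill\Box$\\

{\bf Proof of Theorem C.} Take $D$ and $p$ from Lemma 3.1, and a non-cut point $q\ne p$ of $X$. Shortening $B$ and omitting finitely many $H_n$, we may assume that $q\notin D$. Choose an open neighborhood $U$ of $q$ with $\overline U\cap D=\emptyset$, a retraction $\pi:X\to D$ with $\pi(\overline U)=\{p\}$, and $\theta$ from Lemma 3.2. For $\psi\in\mathcal C(D)$ with $\psi(p)=p$ define
\[
\widehat\psi=\theta\ \text{ on }\overline U,\qquad \widehat\psi=\psi\circ\pi\ \text{ on } X\setminus U.
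\]
Both formulas give $p$ on $\partial U$. So $\widehat\psi$ is a continuous surjection of $X$ which extends $\psi$ and fixes $q$. The assignment $\psi\mapsto\widehat\psi$ preserves uniform convergence. Under any sequence of maps of this form, each $x\ne q$ leaves $U$, then enters $D$, and stays there.
\smallskip

{\it The limit map.} Let $e_n:[-1,1]\to H_n$ be a homeomorphism with $e_n(-1)=b_n$. Let $\tau_n$ be a homeomorphism of $[-1,1]$ onto the arc in $D$ from $p$ to $e_n(1)$, with $\tau_n=e_n$ on $[0,1]$. Then $\tau_n(-1)=p$ and $\tau_n\to p$ uniformly. Put $I_n=[\frac1{n+1},\frac1n]$ and define $\psi:D\to D$ as follows:
\smallskip

(i) $\psi=p$ on $B\cup e_1([-1,0])$;

(ii) $\psi(e_{n+1}(s))=\tau_n(s)$, for $n\ge1$ and $s\in[-1,1]$;

(iii) $\psi$ maps the arc $e_1(I_n)$ continuously onto $\tau_n([-1,\frac1{n+1}])$, and both its endpoints to $p$.
\smallskip

\noindent Since $\tau_n\to p$ uniformly, $\psi$ is continuous. We show that $\psi$, and hence $f=\widehat\psi$, is LYC. For $\alpha\in\Sigma_0$ put $t_0=0$, $t_i=4^i+\alpha_i$ and $n_i=t_i-t_{i-1}$, so that $n_1<n_2<\cdots$. Let
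\[
C_0=e_1(I_{n_1}),\qquad C_t=e_{t_i-t+1}(I_{n_{i+1}})\quad\text{for } t_{i-1}<t\le t_i.
\]
By (ii) and (iii), $\psi(C_t)\supset C_{t+1}$ for all $t$. So there is a point $y^\alpha$ with $\psi^t(y^\alpha)\in C_t$ for all $t$. If $\alpha_i\ne\beta_i$, then at time $4^i$ the trajectories of $y^\alpha$ and $y^\beta$ lie one in $e_1([0,1])$ and the other in $e_2([0,1])$. These compact sets are at a distance $\varepsilon>0$. At time $4^i+2$ both trajectories lie in $\bigcup_{n\ge4^i}H_n$, which tends to $\{p\}$. Thus $\{y^\alpha;\ \alpha\in\Sigma_0\}$ is an uncountable $\varepsilon$-scrambled set.
\smallskip

{\it The perturbations.} For $N\ge1$ let $\psi_N=p$ on $e_1([0,\frac1N])\cup\bigcup_{n>N}H_n$, and $\psi_N=\psi$ elsewhere. These maps are continuous and converge uniformly to $\psi$. We claim that
\begin{equation}\label{nil}
\psi_N^{N^2+1}(D)=\{p\}.
\end{equation}
Put $D_n=\tau_1([-1,\frac1n])$, and note that $\psi_N(\tau_{n+1}([-1,s]))\subset\tau_n([-1,s])$ for $n\ge1$ and $s\ge0$. Under $\psi_N$, every point of $D$ reaches $D_1$ in at most $N$ steps. A point of $D_n$ is either mapped to $p$, or it lies in $e_1(I_j)$ with $n\le j<N$; in the latter case it is in $D_{j+1}\subset D_{n+1}$ after $j$ steps. Since $p$ belongs to all $D_n$ and $\psi_N(D_N)=\{p\}$, we get (\ref{nil}).

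Let $f_{1,\infty}$ consist of $N^2+1$ copies of $\widehat\psi_N$, successively for $N=1,2,\dots$. This system is surjective and converges uniformly to $f$. The trajectory of any $x\ne q$ enters $D$, and by (\ref{nil}) it equals $p$ from the end of the next complete block on.
$\hfill\Box$

\section{Concluding remarks}

In Theorems A and B, surjectivity was used only in Lemma 2.2, to pull a point back from time $m$ to time $0$, and $m$ can be any sufficiently large integer. So, without surjectivity, the conclusions hold for the systems $\{f_n\}_{n>m}$ with $m$ large. They need not hold for $f_{1,\infty}$ itself, since $f_1$ may be constant.

A ladder gives more than a scrambled set. By Lemma 2.2 there is a fixed sequence of times at which the trajectories realize every prescribed pattern of visits to two given neighborhoods of $a$ and $b$. Hence, under the assumptions of Theorem A, the system $f_{1,\infty}$ has positive topological sequence entropy. For nonautonomous systems this is not a consequence of Li-Yorke chaos, see \cite{So}.

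Two questions are not addressed by our results. Theorem C concerns Li-Yorke chaos only, and the paths that we constructed in Section 2 do not prescribe $\omega$-limit sets.
\smallskip

{\it Problem 1.} On which Peano continua is DC1 inherited by all uniformly convergent surjective systems?
\smallskip

{\it Problem 2.} Let a surjective system on $[0,1]$ converge uniformly to $f$. Is every infinite $\omega$-limit set of $f$ an $\omega$-limit set of the system, also when $h(f)>0$? The case $h(f)=0$ is treated in \cite{St}.

\end{document}
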